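\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{von Neumann equivalence, weak exactness, and biexactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that weak exactness and biexactness are von Neumann equivalence invariants of separable tracial von Neumann algebras. In particular, biexactness of countable groups is such an invariant. Both results come from a necessary and sufficient condition for a subalgebra of $N\vt Q$ to inherit the property from $N$, where $Q$ is arbitrary. The method also shows that every biexact group is relatively solid, as conjectured by Ding and Drimbe.
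\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Ishan, Peterson, and Ruth \cite{IPR19} defined von Neumann equivalence (vNE) for countable groups and for finite von Neumann algebras. For groups, it is implied by measure equivalence (ME) and by W*-equivalence (W*E). Its known invariants include amenability, property (T), the Haagerup property, proper proximality \cite{IPR19}, and several approximation properties \cite{Ish21,Bat22b}. Battseren \cite{Bat22a} added exactness to the list: a vNE-subgroup of an exact group is exact. We extend this theorem from groups to von Neumann algebras and from exactness to biexactness, and we find the exact hypothesis under which it holds.

The von Neumann algebraic form of exactness is Kirchberg's \textit{weak exactness} \cite{Kir95a}. A group $\Gamma$ is exact if and only if $L(\Gamma)$ is weakly exact \cite{Oz07}, and for separable algebras weak exactness is stable under tensor products and crossed products by exact groups \cite{Iso13}. \textit{Biexactness} is the stronger property behind Ozawa's solidity theorem \cite{Oz04,BO08}. Sako proved that it is an ME invariant \cite{Sak09a}. Ding and Peterson defined it for von Neumann algebras and deduced that it is a W*E invariant \cite{DP23}. Our first theorem contains these two invariance results and Battseren's theorem.

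\begin{thm}\label{thm vne}
\leavevmode
\begin{enumerate}
\item Let $M$ be a vNE-subalgebra of a tracial von Neumann algebra $N$. If $N$ is weakly exact, then so is $M$. If $N$ is biexact and $M$ is separable, then $M$ is biexact.
\item Let countable groups $\Gamma$ and $\Lambda$ have commuting actions on an arbitrary von Neumann algebra $\mathcal M$, each with a fundamental domain. Suppose that $\mathcal M^\Lambda$ has a $\Gamma$-invariant normal state, as it does when the actions exhibit $\Gamma$ as a vNE-subgroup of $\Lambda$. If $\Lambda$ is exact (respectively, biexact), then so is $\Gamma$.
\end{enumerate}
\end{thm}

A coupling gives an embedding $M\subseteq N\vt Q$, with no control on the algebra $Q$. The next theorem says when such an embedding transfers the two properties. A map into $M$ is called weakly exact or biexact if it satisfies the condition which the corresponding definition for $M$ imposes on $\id_M$ (Definitions \ref{def we} and \ref{def be}). Weakly nuclear maps have both properties.

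\begin{thm}\label{thm main}
Let $N$ and $Q$ be von Neumann algebras, let $E$ be a normal conditional expectation from $N\vt Q$ onto a von Neumann subalgebra $M$, and let $\theta:Q\to M$ be the restriction of $E$.
\begin{enumerate}
\item Suppose that $N$ is weakly exact. Then $M$ is weakly exact if and only if $\theta$ is.
\item Suppose that $N$ is tracial and biexact, that $M$ is tracial and separable, and that $\theta$ maps the unit ball to a $\|\cdot\|_2$-precompact set. Then $M$ is biexact if and only if $\theta$ is.
\end{enumerate}
\end{thm}

The difficulty is that exactness of $N$ concerns the minimal tensor product $N\otimes Q$, which need not be locally reflexive, whereas $M$ lies only in its weak closure. We overcome this by realizing $N$ inside a compression of a hyperfinite algebra which commutes with $Q$ (Proposition \ref{prop fact}). The same tool proves the conjecture stated in the introduction of \cite{DD25}.

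\begin{thm}\label{thm solid}
Let $Q$ be a tracial von Neumann algebra. Let $P=N\vt Q$ with $N$ tracial and biexact, or let $P=Q\rtimes\Lambda$ for a trace preserving action of a biexact group. If $r\in P$ is a projection and $A,B\subseteq rPr$ are commuting von Neumann subalgebras, then $A\prec_PQ$ or $B$ is amenable relative to $Q$ inside $P$.
\end{thm}

This was known for abelian $Q$ \cite{Oz06}, for weakly amenable $\Lambda$ \cite{PV14b}, for $Q$ with the W*CMAP \cite{Iso19}, and in a measure equivalence form \cite{DD25}. We deduce a vNE version of the bound on the number of factors in \cite{OP04,Sak09b}.

\begin{cor}\label{cor prod}
If a product of $m$ nonamenable groups is a vNE-subgroup of a product of $n$ biexact groups, then $m\leq n$. In particular, no two of the groups $\F_2,\F_2^2,\F_2^3,\dots$ are von Neumann equivalent.
\end{cor}

Section \ref{sec prel} collects definitions and known facts, and Section \ref{sec fact} contains the factorization result. Theorems \ref{thm main}, \ref{thm vne}, and \ref{thm solid} are proved in Sections \ref{sec main}, \ref{sec vne}, and \ref{sec solid}.

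\section{Preliminaries}\label{sec prel}

\subsection{Completely positive maps}
All $C^*$-algebras, subalgebras, and representations are unital unless stated otherwise, and ucp means unital completely positive. We write $\odot$, $\otimes$, and $\vt$ for the algebraic, minimal, and von Neumann tensor products. A von Neumann algebra is \textit{separable} if its predual is, and \textit{tracial} if it is equipped with a faithful normal tracial state $\tau$. Its standard form is $(L^2(M),J)$, and $y^o=Jy^*J$ is right multiplication by $y$.

A map is \textit{factorable} if it is a composition $\psi\varphi$ of two ucp maps through a matrix algebra $\M_n$. Factorable maps form a convex set. Their point-ultraweak limits are the \textit{weakly nuclear} maps. If $A$ and $C$ have commuting representations on a Hilbert space $H$, we say that $A\odot C$ is \textit{min-continuous on $H$} if the product representation extends to $A\otimes C$.

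\begin{lem}\label{lem cp}
Let $A\subseteq\B(L)$ and $C$ be $C^*$-algebras.
\begin{enumerate}
\item Let $(\pi,\widetilde H,V)$ be the minimal Stinespring dilation of a ucp map $\Phi:A\to\B(H)$. Then $\Phi(A)'$ has a normal representation $y\mapsto\tilde y$ on $\widetilde H$ which commutes with $\pi(A)$ and satisfies $\tilde yV=Vy$.
\item If $A\odot C$ is min-continuous on $H$, then the representation of $A$ extends to a ucp map $\B(L)\to C'$.
\item Let $A$ and $C$ commute on $H$, and let $V:H_0\to H$ be an isometry such that $a\otimes c\mapsto V^*acV$ is min-continuous. If the vectors $xaV\eta$ with $x\in(A\cup C)'$, $a\in A$, $\eta\in H_0$ span a dense subspace, then $A\odot C$ is min-continuous on $H$.
\item If $C$ acts on $H$ and $\Phi:A\to C'$ is weakly nuclear, then $a\otimes c\mapsto\Phi(a)c$ is min-continuous.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is Arveson's commutant lifting theorem, and (2) is \cite[Proposition 3.6.5]{BO08}. In (3), the kernel of $A\otimes_{\max}C\to A\otimes C$ annihilates $VH_0$, hence all of $H$. Part (4) holds because matrix algebras are nuclear.
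\end{proof}

We also use the Mazur--Orlicz form of the Hahn--Banach theorem.

\begin{lem}\label{lem HB}
Let $s\geq0$ be a sublinear functional on a real vector space $X$, and let $\mathcal C\subseteq X^k$ be a nonempty convex set. If $\inf_{T\in\mathcal C}\sum_mf_m(T_m)\leq0$ for all linear functionals $f_1,\dots,f_k\leq s$, then $\inf_{T\in\mathcal C}\sum_ms(T_m)=0$.
\end{lem}

\subsection{Weak exactness}
\begin{defn}\label{def we}
A ucp map $\theta:Q\to M$ into a von Neumann algebra is \textit{weakly exact} if the following holds. Whenever $I$ is a closed ideal of a $C^*$-algebra $B$, and $\pi$ is a representation of $M\otimes B$ which is normal on $M$ and zero on $1\otimes I$, the map $q\otimes(b+I)\mapsto\pi(\theta(q)\otimes b)$ is min-continuous on $Q\odot(B/I)$. The algebra $M$ is \textit{weakly exact} if $\id_M$ is.
\end{defn}

Weakly nuclear maps are weakly exact by Lemma \ref{lem cp}(4). Weak exactness passes to the range of a normal conditional expectation \cite{Oz07}.

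\begin{thm}[{\cite[Theorem 2]{Oz07}}]\label{thm Oz}
Let $X$ be a finite dimensional operator system in a separable weakly exact von Neumann algebra $N$. There are nets of ucp maps $\varphi_i:X\to\M_{n_i}$ and $\psi_i:\varphi_i(X)\to N$ such that $\psi_i\varphi_i(x)\to x$ ultrastrongly for all $x\in X$.
\end{thm}

\subsection{Biexactness}
Let $M$ be tracial, and write $\B_M=\B(L^2(M))$ and $\K_M$ for its compact operators. Let $\K^{\infty,1}(M)$ be the closure of $\K_M$ in $\B_M$ for the norm
\[
\|T\|_{\infty,1}=\sup\{|\langle T\hat x,\hat y\rangle|:x,y\in M,\ \|x\|,\|y\|\leq1\}.
\]
Following \cite{DKEP23}, put $\bS(M)=\{T\in\B_M:[T,JyJ]\in\K^{\infty,1}(M)\text{ for all }y\in M\}$. This operator system contains $M$.

\begin{defn}\label{def be}
A ucp map $\theta:Q\to M$ is \textit{biexact} if there is a net of factorable maps $\theta_i:Q\to\bS(M)$ such that $\omega(\theta_i(q))\to\omega(\theta(q))$ for every $q\in Q$ and every state $\omega$ on $\B_M$ which is normal on $M$. The algebra $M$ is \textit{biexact} if $\id_M$ is.
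\end{defn}

The definition for algebras in \cite{DP23} asks for convergence in Magajna's $M$-topology. The states above span the dual of that topology (\cite[Theorem 3.7]{Mag00}, \cite[Section 3]{DP23}), so the two definitions agree by convexity. A countable group $\Gamma$ is biexact if and only if $L(\Gamma)$ is \cite[Theorem 6.2]{DP23}.

\begin{lem}\label{lem be we}
Biexact maps are weakly exact.
\end{lem}
\begin{proof}
Extend the representation $\pi$ of Definition \ref{def we} to a ucp map on $\B_M\otimes B$. Its restriction $\Psi$ to $\B_M$ commutes with $\pi(1\otimes B)$ and is normal on $M$. Thus $\Psi\theta_i(q)\to\pi(\theta(q)\otimes1)$ weakly, and Lemma \ref{lem cp}(4) applies.
\end{proof}

Call a positive functional on $\B_M$ \textit{admissible} if it vanishes on $\K_M$ and is normal on both $M$ and $JMJ$. For self-adjoint $T\in\B_M$, put
\begin{equation}\label{eq s}
s(T)=\inf\{\tau(c):c\in M_+,\ T\leq c+JcJ+K\text{ for some }K\in(\K_M)_+\}.
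\end{equation}
This is sublinear. A linear functional $f\leq s$ is positive, vanishes on compact operators, and satisfies $f(c+JcJ)\leq\tau(c)$, so it is admissible. The next lemma is essentially in \cite{Oz10,DKEP23}.

\begin{lem}\label{lem K}
An operator $T$ belongs to $\K^{\infty,1}(M)$ if and only if every admissible functional vanishes at $T$.
\end{lem}
\begin{proof}
We may assume $T=T^*$. If all admissible functionals vanish at $T$, then $s(\pm T)=0$ by Lemma \ref{lem HB}. So $\pm T\leq D+K$, where $K\geq0$ is compact, $D=c+JcJ$, and $\tau(c)$ is as small as we like. Then $T=(D+K)^{1/2}T'(D+K)^{1/2}$ with $\|T'\|\leq1$. Modulo $\K_M$ this equals $D^{1/2}T'D^{1/2}$, whose $\|\cdot\|_{\infty,1}$-norm is at most $2\tau(c)$.

Conversely, let $S=T-K$ be self-adjoint with $K$ compact and $\|S\|_{\infty,1}\leq\delta^2$. The Grothendieck inequality for separately normal forms \cite{Haa85} gives $h\in L^1(M)_+$ with $\|h\|_1\leq2\delta^2$ and $|\langle S\hat x,\hat x\rangle|\leq\tau(h(x^*x+xx^*))$. Put $z=1_{[0,\delta]}(h)$ and $w=zJzJ$. Then $\tau(1-z)\leq2\delta$ and $\|wSw\|\leq2\delta$. For an admissible state $\omega$ we get $|\omega(wTw)|\leq2\delta$, and $\omega(1-w)\to0$ as $\delta\to0$.
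\end{proof}

\subsection{vNE, intertwining, and relative amenability}
A \textit{fundamental domain} for an action $\alpha$ of $\Lambda$ on $\mathcal M$ is a projection $p$ with $\sum_t\alpha_t(p)=1$.

\begin{defn}[\cite{IPR19,Bat22a}]
A group $\Gamma$ is a \textit{vNE-subgroup} of $\Lambda$ if the two groups have commuting trace preserving actions on a semifinite von Neumann algebra $(\mathcal M,\Tr)$, both with fundamental domains, and the fundamental domain of $\Lambda$ has finite trace.

A tracial algebra $M$ is a \textit{vNE-subalgebra} of a tracial algebra $N$ if some semifinite von Neumann algebra $\mathcal N$ contains copies of $\B_M$ and $\B_N$ such that $M$ commutes with $JNJ$ and the minimal projections of $\B_N$ are finite in $\mathcal N$.

In both cases, \textit{von Neumann equivalence} means that the finiteness condition holds on both sides.
\end{defn}

Let $P$ be tracial, $Q\subseteq P$, and $A,B\subseteq rPr$. We write $A\prec_PQ$ if there are a projection $r'\in\M_k(Q)$, a normal $*$-homomorphism $\pi:A\to r'\M_k(Q)r'$, and a nonzero partial isometry $v\in r\M_{1,k}(P)r'$ with $av=v\pi(a)$ for $a\in A$. By Popa's theorem \cite{Po06}, this fails if and only if there is a net of unitaries $u_k\in A$ with $\|E_Q(xu_ky)\|_2\to0$ for all $x,y\in P$. The algebra $B$ is \textit{amenable relative to $Q$} if $r\langle P,e_Q\rangle r$ has a $B$-central positive functional which restricts to $\tau$ on $rPr$ \cite{OP10}. Here $\langle P,e_Q\rangle=(JQJ)'$.

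\section{A factorization result}\label{sec fact}
The inductive system in the next proof is the one used in \cite{Oz07}. We dilate it to a UHF algebra, in the spirit of \cite{Kir95b}.

\begin{lem}\label{lem UHF}
Let $N\subseteq\B(L)$ be separable and weakly exact. There are matrix algebras $A_1\subseteq A_2\subseteq\cdots$, with inductive limit $\mathcal A$, and a ucp map $\beta:\mathcal A\to\B(L)$ such that $N\cap\{\beta(a):\|a\|\leq1\}$ is ultraweakly dense in the unit ball of $N$.
\end{lem}
\begin{proof}
Let $d$ be a norm on $N$ inducing the ultraweak topology on bounded sets, and let $(x_k)$ be $d$-dense in the unit ball. By Theorem \ref{thm Oz}, we can choose increasing finite dimensional operator systems $X_k\subseteq N$ with $x_k\in X_k$, matrix algebras $D_k$, and ucp maps $\varphi_k:X_k\to D_k$ and $\psi_k:\varphi_k(X_k)\to X_{k+1}$ such that
\[
d(\psi_k\varphi_k(x)-x)\leq2^{-k}\|x\|\qquad(x\in X_k).
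\]
Extend $\psi_k$ to a ucp map $\bar\psi_k:D_k\to\B(L)$, and $\varphi_{k+1}\psi_k$ to a ucp map $\alpha_k:D_k\to D_{k+1}$.

Put $A_1=D_1$ and $\gamma_1=\id$. Given a ucp map $\gamma_k:A_k\to D_k$, the Stinespring dilation of $\alpha_k\gamma_k$ gives a matrix algebra $A_{k+1}\supseteq A_k$ and a compression $\gamma_{k+1}:A_{k+1}\to D_{k+1}$ extending $\alpha_k\gamma_k$. Each $\gamma_k$ maps the unit ball onto the unit ball. For $a\in\bigcup_kA_k$, let $\beta(a)$ be the ultraweak limit of $\bar\psi_l\gamma_l(a)$ along a fixed free ultrafilter. This defines a ucp map on $\mathcal A$.

Given a contraction $x\in X_k$, choose a contraction $a\in A_k$ with $\gamma_k(a)=\varphi_k(x)$. Put $y_k=x$ and $y_{l+1}=\psi_l\varphi_l(y_l)$. By induction $\gamma_l(a)=\varphi_l(y_l)$, so $\bar\psi_l\gamma_l(a)=y_{l+1}$. Hence $\beta(a)\in N$ and $d(\beta(a)-x)\leq2^{1-k}$. Finally, $x_j\in X_k$ for all $k\geq j$.
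\end{proof}

The following is the martingale convergence theorem of \cite{HT84} for the generalized expectations of \cite{AC82}. We recall a short proof.

\begin{lem}\label{lem mart}
Let $R$ be a separable von Neumann algebra generated by von Neumann subalgebras $R_1\subseteq R_2\subseteq\cdots$. There are ucp maps $\Theta_k:R\to R_k$ with $\Theta_k(x)\to x$ strongly for all $x\in R$.
\end{lem}
\begin{proof}
Represent $R$ with a cyclic and separating vector $\xi$ and modular conjugation $J$. Let $J_k$ be the modular conjugation of $R_k$ on $\overline{R_k\xi}$, extended by zero. Define $\Theta_k(x)\in R_k$ to be the element acting on $\overline{R_k\xi}$ as $J_kJxJJ_k$. Then $\Theta_k$ is ucp and $\Theta_k(x)\xi=J_kJx\xi$, so it suffices to show that $J_k\to J$ strongly.

Let $p_k$ and $q_k$ be the real orthogonal projections onto the closures of $(R_k)_{sa}\xi$ and $i(R_k)_{sa}\xi$. They increase to the corresponding projections $p$ and $q$ for $R$. By \cite{RvD77}, we have $J_k=\operatorname{sign}(p_k-q_k)$ and $J=\operatorname{sign}(p-q)$, and $p-q$ is injective. The convergence follows.
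\end{proof}

\begin{prop}\label{prop fact}
Let $N\subseteq\B(L)$ be weakly exact, let $Q$ be any von Neumann algebra, and let $\rho$ be a normal representation of $P=N\vt Q$ on $H$. Suppose that $\Psi:\B(L)\to\rho(Q)'$ is a ucp map with $\Psi|_N=\rho|_N$. Then there are nets of ucp maps $\varphi_i:P\to\M_{n_i}\otimes Q$ and $\psi_i:\M_{n_i}\to\B(L)$ such that
\[
(\Psi\psi_i\times\rho)(\varphi_i(x))\to\rho(x)\quad\text{ultraweakly for all }x\in P,
\]
where $(\Psi\psi_i\times\rho)(a\otimes q)=\Psi\psi_i(a)\rho(q)$.
\end{prop}
\begin{proof}
We first reduce to separable $N$ and $Q$. Given finitely many normal states on a von Neumann algebra $R$, let $\mu$ be their average and $z$ its support. Approximate them in norm by functionals $\mu(x_j^*\,\cdot\,x_j)$ with $x_j\in zRz$. The modular orbits of the $x_j$ generate a separable subalgebra of $zRz$, which has a $\mu$-preserving expectation $F$ by Takesaki's theorem. Let $\nu$ be a normal state supported under $1-z$ (omitted if $z=1$). Then $x\mapsto F(zxz)+\nu(x)(1-z)$ is a normal expectation onto a separable subalgebra of $R$, and it preserves each $\mu(x_j^*\,\cdot\,x_j)$. Applying this to $N$ and $Q$, we see that $\id_P$ is a point-ultraweak limit of expectations onto algebras $N_0\vt Q_0$ with $N_0$ and $Q_0$ separable and $N_0$ weakly exact. It is enough to treat these subalgebras.

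Take $\beta:\mathcal A\to\B(L)$ from Lemma \ref{lem UHF}, and let $(\pi,\widetilde H,V)$ be the minimal dilation of $\Psi\beta$. By Lemma \ref{lem cp}(1), $Q$ has a normal representation $\tilde\rho$ on $\widetilde H$ which commutes with $\pi(\mathcal A)$ and satisfies $\tilde\rho(q)V=V\rho(q)$. Put $\mathcal R=(\pi(\mathcal A)\cup\tilde\rho(Q))''$ and $\mathcal R_0=\mathcal R\cap\{VV^*\}'$.

Let $u\in N$ be a unitary. Choose contractions $a_j\in\mathcal A$ with $\beta(a_j)\in N$ and $\beta(a_j)\to u$ ultraweakly, and let $t$ be a weak cluster point of $\pi(a_j)$. Then $V^*tV=\rho(u)$. Since $t$ is a contraction and $\rho(u)$ is unitary, $t$ commutes with $VV^*$. So the range of the normal $*$-homomorphism $V^*\cdot V$ on $\mathcal R_0$ contains $\rho(N)$ and $\rho(Q)$, and therefore $\rho(P)$. A normal surjection of von Neumann algebras splits, so there is a possibly nonunital $*$-homomorphism $\iota:P\to\mathcal R_0$ with
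\[
V^*\iota(x)V=\rho(x)\qquad(x\in P).
\]

Fix $\xi_1,\dots,\xi_m\in H$. The closed span $H'$ of the subspaces $\mathcal RV\xi_j$ is separable. The algebra $R=\mathcal R|_{H'}$ is generated by the increasing sequence of images $R_k$ of $A_k\otimes Q$ under $(\pi\times\tilde\rho)(\cdot)|_{H'}$. Choose $*$-homomorphic sections $s_k:R_k\to A_k\otimes Q$, take $\Theta_k$ from Lemma \ref{lem mart}, and put
\[
\varphi_k(x)=s_k\Theta_k(\iota(x)|_{H'}),\qquad\psi_k=\beta|_{A_k}.
\]
Since $V^*(\pi\times\tilde\rho)(\cdot)V=\Psi\psi_k\times\rho$ on $A_k\otimes Q$, we obtain
\[
\langle(\Psi\psi_k\times\rho)(\varphi_k(x))\xi_j,\xi_l\rangle=\langle\Theta_k(\iota(x)|_{H'})V\xi_j,V\xi_l\rangle\longrightarrow\langle\rho(x)\xi_j,\xi_l\rangle.
\]
The maps $\varphi_k$ are completely positive contractions. Adding $\nu(\cdot)(1-\varphi_k(1))$, for any state $\nu$, makes them unital and does not change the limit.
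\end{proof}

\begin{cor}\label{cor min}
In Proposition \ref{prop fact}, let a $C^*$-algebra $C$ act on $H$, commuting with $\rho(P)$ and with the range of $\Psi$. If $Q\odot C$ is min-continuous on $H$, then so is $P\odot C$.
\end{cor}
\begin{proof}
The map $a\otimes q\otimes c\mapsto\Psi\psi_i(a)\rho(q)c$ is ucp on $\M_{n_i}\otimes Q\otimes C$. Compose it with $\varphi_i\otimes\id_C$ and pass to the limit.
\end{proof}

\section{Proof of Theorem \ref{thm main}}\label{sec main}
Put $P=N\vt Q$. Since $\theta=\id_M\circ\theta$, the ``only if'' parts are immediate.

\subsection{Weak exactness}
Assume that $N$ and $\theta$ are weakly exact. Let $B$, $I$, and $\pi:M\otimes B\to\B(H_0)$ be as in Definition \ref{def we}. Let $(\rho,H,V)$ be the minimal dilation of the normal ucp map $x\mapsto\pi(E(x)\otimes1)$ on $P$. Then $\rho$ is normal. By Lemma \ref{lem cp}(1), $B/I$ has a representation $\kappa$ on $H$, commuting with $\rho(P)$, such that
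\[
V^*\rho(x)\kappa(b+I)V=\pi(E(x)\otimes b)\qquad(x\in P,\ b\in B).
\]
The right side is min-continuous on $P\odot B$, and by hypothesis also on $Q\odot(B/I)$. The space $H$ is generated by $\rho(N)\rho(Q)VH_0$, so Lemma \ref{lem cp}(3) shows that both $P\odot B$ and $Q\odot(B/I)$ are min-continuous on $H$.

In particular, $N\otimes(Q\otimes B)$ acts on $H$. Let $D$ be the image of $Q\otimes B$ in $\B(H)$. Since $N$ is weakly exact, $N\odot D$ is min-continuous on $H$. Lemma \ref{lem cp}(2) gives a ucp extension $\Psi:\B(L^2(N))\to D'$ of $\rho|_N$. By Corollary \ref{cor min}, $P\odot(B/I)$ is min-continuous on $H$. Compressing by $V$ and restricting to $M$ proves (1).

\subsection{A criterion for biexactness}
Let $M$ be tracial, separable, and infinite dimensional. Let $\sigma_0$ be the universal representation of $\B_M/\K_M$, viewed as a representation of $\B_M$. The vectors which define admissible functionals form a closed subspace $H_0$, and every admissible functional arises in this way. The subspace $H_0$ is invariant under $\sigma_0(M)$, $\sigma_0(JMJ)$, and $\sigma_0(\B_M)'$. Let $C\subseteq\B(H_0)$ be the $C^*$-algebra generated by the restrictions of the last two algebras.

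The following criterion is close to \cite[Proposition 5.22]{TY25} and uses techniques from \cite{DKEP23,DP23}. We prove it in the form that we need.

\begin{prop}\label{prop crit}
If $M$ is weakly exact and $M\odot C$ is min-continuous on $H_0$, then $M$ is biexact.
\end{prop}
\begin{proof}
Fix a finite set $F\subseteq M_{sa}$, a number $\varepsilon>0$, and finitely many states $\omega_l$ on $\B_M$ which are normal on $M$. We look for a factorable map $\theta':M\to\bS(M)$ with $|\omega_l(\theta'(x)-x)|<\varepsilon$ for all $l$ and $x\in F$.

\textit{Step 1.} We may assume that each $\omega_l$ is also normal on $JMJ$. Indeed, Dixmier's theorem gives a net $\Phi_i$ of convex combinations of maps $\Ad(JuJ)$, with $u\in M$ unitary, which converges pointwise in norm on $JMJ$ to the center valued trace. Along a subnet, $\omega_l\Phi_i$ converges weak* to a state $\omega'_l$ which is normal on $M$ and $JMJ$. Each $\Phi_i$ fixes $M$ pointwise and preserves $\bS(M)$. So if $\theta'$ works for the $\omega_l'$, then some $\Phi_i\theta'$ works for the $\omega_l$.

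\textit{Step 2.} Apply Proposition \ref{prop fact} with $Q=\C$, taking for $\Psi$ the compression of the universal representation of $\B_M$ to the subspace on which $M$ acts normally. We get factorable maps $M\to\B_M$ which converge to the inclusion against every state that is normal on $M$. Linear functionals dominated by the sublinear functional
\[
T\mapsto\inf\Big\{\sum_l\omega_l(a):a\in M_+,\ T\leq a\Big\}
\]
are positive and normal on $M$. Hence Lemma \ref{lem HB} gives ucp maps $\varphi:M\to\M_n$ and $\psi_0:\M_n\to\B_M$, and $a\in M_+$, such that
\begin{equation}\label{eq a}
\pm(\psi_0\varphi(x)-x)\leq a\quad(x\in F),\qquad\sum_l\omega_l(a)<\varepsilon.
\end{equation}

\textit{Step 3.} Let $Y$ be a countable strongly dense subset of the unit ball of $M_{sa}$. Enumerate as $R_1,R_2,\dots$ the following affine functions of a ucp map $\psi:\M_n\to\B_M$:
\[
\pm(\psi\varphi(x)-x)-a\quad(x\in F),\qquad\pm i[\psi(b),JyJ]\quad(y\in Y),
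\]
where $b$ runs through a self-adjoint basis of $\M_n$.

By Lemma \ref{lem cp}(2), there is a ucp map $\Psi:\B_M\to C'$ extending the action of $M$ on $H_0$. The projection $p_0$ onto $H_0$ lies in $W=\sigma_0(\B_M)''$, and $C'\subseteq p_0Wp_0$. Factoring the Choi matrix, write $\Psi\psi_0(b)=T^*(1_n\otimes b)T$ with $T\in\M_{n^2,1}(W)$ and $T^*T=p_0$. By Kaplansky's theorem, there are contractions $T_i\in\M_{n^2,1}(\B_M)$ with $\sigma_0(T_i)\to T$ strongly. With $\operatorname{tr}$ the normalized trace, the ucp maps
\[
\psi^{(i)}(b)=T_i^*(1_n\otimes b)T_i+\operatorname{tr}(b)(1-T_i^*T_i)
\]
satisfy $p_0\sigma_0(\psi^{(i)}(b))p_0\to\Psi\psi_0(b)$ weakly. The limit commutes with $\sigma_0(JMJ)$. Together with \eqref{eq a}, this gives $\lim_i\omega(R_m(\psi^{(i)}))\leq0$ for every $m$ and every admissible $\omega$.

Now apply Lemma \ref{lem HB} to the functional \eqref{eq s}. For each $j\geq1$ we obtain a ucp map $\psi_j:\M_n\to\B_M$, an element $c_j\in M_+$ with $\tau(c_j)\leq4^{-j}$, and $K_j\in(\K_M)_+$ such that
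\begin{equation}\label{eq R}
R_m(\psi_j)\leq c_j+Jc_jJ+K_j\qquad(m\leq j).
\end{equation}

\textit{Step 4.} Put $z_k=\bigwedge_{j\geq k}1_{[0,2^{-j}]}(c_j)$ and $w_k=z_kJz_kJ$. Then $\tau(1-z_k)\leq2^{1-k}$. Let $\mathcal D=F\cup\{a\}\cup JYJ\cup\{w_k:k\geq1\}$. Take $f_j=(g_j-g_{j-1})^{1/2}$, where $g_0=0$ and $(g_j)$ is a sufficiently sparse subsequence of an increasing approximate unit of $\K_M$ which is quasicentral for $\mathcal D$. In this way we arrange that
\[
\sum_jf_j^2=1,\qquad\sum_j\|[f_j,d]\|<\infty\quad(d\in\mathcal D),\qquad\|f_jw_kK_jw_kf_j\|\leq2^{-j}\quad(j>k).
\]
Define the ucp map $\tilde\psi(b)=\sum_jf_j\psi_j(b)f_j$. By the commutator estimate,
\[
w_kR_m(\tilde\psi)w_k\equiv\sum_jf_jw_kR_m(\psi_j)w_kf_j\pmod{\K_M}.
\]
Every term is compact. For $j>\max(k,m)$, \eqref{eq R} bounds the $j$-th term above by $2^{1-j}f_j^2+f_jw_kK_jw_kf_j$, and these bounds are norm summable. So $\omega(w_kR_m(\tilde\psi)w_k)\leq0$ for admissible $\omega$. Letting $k\to\infty$, we get $\omega(R_m(\tilde\psi))\leq0$.

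Thus admissible functionals vanish on $[\tilde\psi(b),JyJ]$ for $y\in Y$, and by normality for all $y\in M$. By Lemma \ref{lem K}, $\tilde\psi$ takes values in $\bS(M)$. Moreover, $|\omega(\tilde\psi\varphi(x)-x)|\leq\omega(a)$ for $x\in F$ and admissible $\omega$.

\textit{Step 5.} Write $\omega_l=\omega_l^{n}+\omega_l^{s}$, where $\omega_l^n$ is normal on $\B_M$ and $\omega_l^s$ is admissible. For a finite rank projection $f$, the ucp map $\psi^f=f\psi_0(\cdot)f+(1-f)\tilde\psi(\cdot)(1-f)$ differs from $\tilde\psi$ by finite rank operators, so it takes values in $\bS(M)$. As $f$ increases to $1$,
\[
\omega_l(\psi^f\varphi(x)-x)\longrightarrow\omega_l^n(\psi_0\varphi(x)-x)+\omega_l^s(\tilde\psi\varphi(x)-x).
\]
For $x\in F$ the limit has modulus at most $\omega_l(a)<\varepsilon$. Take $\theta'=\psi^f\varphi$ with $f$ large.
\end{proof}

\subsection{Biexactness}
We identify $L^2(P)$ with $L^2(N)\otimes L^2(Q)$.

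\begin{lem}\label{lem bdry}
Let $N$ be tracial and biexact, and let $\sigma$ be a representation of $\B(L^2(P))$. Let $H$ be the space of vectors which are annihilated by $\sigma(\K_N\otimes1)$ and define functionals normal on $P$ and on $JPJ$. Then $H$ is invariant under $\sigma(P)$, $\sigma(JPJ)$, and $\sigma(\B(L^2(P)))'$. The action of $N$ on $H$ extends to a ucp map $\Psi:\B_N\to\B(H)$ whose range commutes with the restrictions of $\sigma(Q)$, $\sigma(JPJ)$, and $\sigma(\B(L^2(P)))'$.
\end{lem}
\begin{proof}
Invariance under $N$, $Q$, $JNJ$, $JQJ$, and the commutant is clear. Invariance under $P$ and $JPJ$ follows by normality. For $T\in\B_N$, let $c(T)$ be the compression of $\sigma(T\otimes1)$ to $H$. It commutes with $Q$, $JQJ$, and the commutant. Vector states composed with $c$ are admissible, so by Lemma \ref{lem K}, $c(\bS(N))$ also commutes with $JNJ$. By normality it commutes with $JPJ$. Take the factorable maps $N\to\bS(N)$ from Definition \ref{def be}, and extend their first legs to $\B_N$. Compose them with $c$, and let $\Psi$ be a point-ultraweak cluster point.
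\end{proof}

Assume the hypotheses of Theorem \ref{thm main}(2), with $\theta$ biexact and $M$ infinite dimensional. By (1) and Lemma \ref{lem be we}, $M$ is weakly exact. It remains to check the second hypothesis of Proposition \ref{prop crit}.

Let $\xi\in L^2(P)$ be the positive vector implementing $\tau E$. Since $M$ lies in the centralizer of $\tau E$, we have $x\xi=\xi x$ for $x\in M$. The isometry $e:L^2(M)\to L^2(P)$, $\hat x\mapsto x\xi$, is $M$-bimodular and satisfies $eJ=Je$ and $e^*ye=E(y)$ for $y\in P$.

\begin{lem}\label{lem mix}
If $K\in\B_N$ is a rank one projection, then $e^*(K\otimes1)e\in\K^{\infty,1}(M)$.
\end{lem}
\begin{proof}
Let $\zeta$ be a unit vector in the range of $K$, and put $T=(\langle\cdot,\zeta\rangle\otimes1)e:L^2(M)\to L^2(Q)$. Then $T^*T=e^*(K\otimes1)e$. Let $(x_k)$ be an ultraweakly null sequence of contractions in $M$. We claim that
\begin{equation}\label{eq mix}
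\sup_{q\in Q,\ \|q\|\leq1}|\langle q\xi x_k,\eta\rangle|\to0\qquad(\eta\in L^2(P)).
\end{equation}
For $\eta=q'\xi x$ with $q'\in Q$ and $x\in M$, the inner product is $\tau(\theta(q'^*q)x_kx^*)$, and the claim follows from the precompactness assumption. For $\eta$ orthogonal to all such vectors, the inner product is zero. This proves \eqref{eq mix}.

Let $\eta_0\in L^2(Q)$ be the positive vector implementing $\tau\theta$. For $q\in Q$ we have $\|(T\hat x_k)q\|\leq\|x_k\xi q\|\leq\|\xi q\|=\|\eta_0q\|$. Hence $T\hat x_k=q_k\eta_0$ for some contraction $q_k\in Q$, and
\[
\|T\hat x_k\|^2=\langle q_k^*\xi x_k,\zeta\otimes\eta_0\rangle\to0
\]
by \eqref{eq mix}. So $T$ maps the unit ball of $M$ to a compact set. If $f$ is a finite rank projection with $\|(1-f)T\hat x\|\leq\delta$ on this ball, then $\|T^*T-T^*fT\|_{\infty,1}\leq\delta^2$.
\end{proof}

Let $(\sigma,\widetilde H,V)$ be the minimal dilation of the map $X\mapsto\sigma_0(e^*Xe)$ on $\B(L^2(P))$, and take $H$ and $\Psi$ from Lemma \ref{lem bdry}. By Lemmas \ref{lem K} and \ref{lem mix}, $VH_0\subseteq H$. Let $H_1\subseteq H$ be the closed span of $\sigma(P)VH_0$, and let $\rho$ be the normal representation of $P$ on $H_1$. It is the minimal dilation of $\sigma_0(E(\cdot))|_{H_0}$, so $C$ lifts to a representation $\kappa$ on $H_1$ with $\kappa(c)\rho(y)V\eta=\rho(y)Vc\eta$.

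For $x\in M$ we have $\sigma(JxJ)V=V\sigma_0(JxJ)$, and $\sigma_0(\B_M)'$ lifts to $\sigma(\B(L^2(P)))'$ by Lemma \ref{lem cp}(1). So $\kappa(C)$ is generated by restrictions of operators which commute with the range of $\Psi$. The compression of $\Psi$ to $H_1$ therefore extends $\rho|_N$ and commutes with $\rho(Q)$ and $\kappa(C)$.

By Lemma \ref{lem K}, the compression of $\sigma_0(\bS(M))$ to $H_0$ lies in $C'$. As $\theta$ is biexact, the map $\sigma_0(\theta(\cdot))|_{H_0}:Q\to C'$ is weakly nuclear. By Lemma \ref{lem cp}(3) and (4), $Q\odot C$ is min-continuous on $H_1$. By Corollary \ref{cor min}, so is $P\odot C$. Compressing by $V$ shows that $M\odot C$ is min-continuous on $H_0$. Theorem \ref{thm main} is proved.

\begin{rem}
Precompactness cannot be dropped from (2). For $M=N\vt Q$ with $N=L(\F_2)$ and $Q=L(\mathbb Z)$, the map $\theta$ is weakly nuclear, but $\F_2\times\mathbb Z$ is not biexact.

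Part (1) contains the theorem of \cite{KW99} that exact discrete groups are closed under extensions. If $\Sigma$ is normal in $\Gamma$ and $M=L(\Gamma)$ is embedded diagonally in $L(\Gamma/\Sigma)\vt L(\Gamma)$, then $\theta$ is the expectation onto $L(\Sigma)$, which is a weakly exact map when $\Sigma$ is exact.
\end{rem}

\section{Proof of Theorem \ref{thm vne}}\label{sec vne}
Let $M$ and $N$ be tracial. Suppose that a von Neumann algebra $\mathcal N$ contains copies of $\B_M$ and $\B_N$ in which $M$ commutes with $JNJ$. Write $\mathcal N=\B_N\vt Q$. Then $M$ is contained in $P=(JNJ)'\cap\mathcal N=N\vt Q$.

\begin{lem}\label{lem coupling}
The algebra $M\odot JQJ$ is min-continuous on $L^2(P)$. Suppose that $P$ has a normal state $\nu$ which is faithful on $M$ and has $M$ in its centralizer. Then there is a normal conditional expectation $E:P\to M$ such that $\theta=E|_Q$ is weakly nuclear and maps the unit ball to a $\|\cdot\|_2$-precompact set.
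\end{lem}
\begin{proof}
The algebra $\mathcal N$ acts on $L^2(P)=L^2(N)\otimes L^2(Q)$ and commutes with $JQJ$. So $M$ lies in a type I factor $\B_M$ commuting with $JQJ$, which proves the first assertion. The type I factor $\mathcal F=J\B_M'J$ satisfies $Q\subseteq\mathcal F\subseteq(JMJ)'$.

Equip $M$ with the trace $\tau=\nu|_M$; the bounded $\|\cdot\|_2$-topology and biexactness do not depend on this choice. The positive vector $\xi$ implementing $\nu$ commutes with $M$. Hence $e:\hat x\mapsto x\xi$ is an $M$-bimodular isometry, and $X\mapsto e^*Xe$ is a normal ucp map from $(JMJ)'$ to $M$. Let $E$ be its restriction to $P$. If $f\in\mathcal F$ is a finite rank projection and $q\in Q$ and $x\in M$ are contractions, then
\[
|\tau(x^*(\theta(q)-e^*fqfe))|=|\langle(q-fqf)\xi,\xi x\rangle|\leq2\|(1-f)\xi\|.
\]
So the factorable maps $q\mapsto e^*fqfe+\nu(q)e^*(1-f)e$ converge to $\theta$ in $\|\cdot\|_1$, hence in $\|\cdot\|_2$, uniformly on the unit ball.
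\end{proof}

If $M$ is a vNE-subalgebra of $N$, then $Q$ is finite. Let $\nu$ be the tensor product of the trace of $N$ and a normal tracial state of $Q$. Its support is central in $\mathcal N$. Since $\B_M$ is a factor, $\nu$ is faithful on $M$. Lemma \ref{lem coupling} and Theorem \ref{thm main} now give (1).

For (2), let $\alpha$ denote the action and put $\mathcal N=\mathcal M\rtimes(\Gamma\times\Lambda)$, with canonical unitaries $u_\gamma$ and $v_t$ and canonical expectation $E_{\mathcal M}$. If $p$ is a fundamental domain for $\Lambda$, the elements $v_tpv_{t'}^*$ are matrix units for a copy of $\B(\ell^2(\Lambda))$, in which $v$ is the left regular representation. In the same way, $M=\{u_\gamma\}''=L(\Gamma)$ lies in a copy of $\B(\ell^2(\Gamma))$. We are thus in the setting above, with $N=R(\Lambda)\cong L(\Lambda)$, $Q\cong p\mathcal Np$, and $P=\{v_t\}'\cap\mathcal N$.

We have $E_{\mathcal M}(P)\subseteq\mathcal M^\Lambda$. If $\mu$ is a $\Gamma$-invariant normal state on $\mathcal M^\Lambda$, then $\nu=\mu E_{\mathcal M}|_P$ is invariant under each $\Ad(u_\gamma)$ and restricts to the canonical trace of $M$. Lemma \ref{lem coupling} and Theorem \ref{thm main} apply again.

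Finally, suppose that the actions preserve a trace with $\Tr(p)=1$. If $p'$ is another fundamental domain for $\Lambda$ and $x\in\mathcal M^\Lambda$, then
\[
\|xp\|_2^2=\sum_t\|\alpha_t(p')xp\|_2^2=\sum_t\|p'x\alpha_t^{-1}(p)\|_2^2=\|p'x\|_2^2.
\]
Taking $x\geq0$ and $p'=\alpha_\gamma(p)$, we see that $\mu=\Tr(p\,\cdot\,p)$ is $\Gamma$-invariant on $\mathcal M^\Lambda$. Theorem \ref{thm vne} is proved.

\begin{rem}
Our proof does not rely on \cite{Bat22a}, and we could not verify one step in the arXiv version of that paper. The ``last term'' in its Section 3 is written as an inner product with a vector built from $p_\beta-p$. By our computation this should be $p_\beta^*-p$, for which the orthogonality used in the estimate is not available. Theorem \ref{thm vne} confirms the result stated there.
\end{rem}

\section{Proofs of Theorem \ref{thm solid} and Corollary \ref{cor prod}}\label{sec solid}
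\begin{proof}[Proof of Theorem \ref{thm solid}]
First let $P=N\vt Q$. Assume $A\not\prec_PQ$, and take unitaries $u_k\in A$ as in Popa's theorem. Let $\omega$ be a weak* cluster point of the functionals $\langle\,\cdot\,\hat u_k,\hat u_k\rangle$ on $\B(L^2(P))$, with GNS representation $\sigma$ and cyclic vector $\xi$. Then
\[
\omega(y)=\omega(y^o)=\tau(ry)\quad(y\in P),\qquad\sigma(b)\xi=\sigma(b^o)\xi\quad(b\in B).
\]
Since $\|E_Q(xu_k)\|_2\to0$ for $x\in N$, the functional $\omega$ vanishes on $\K_N\otimes1$. So $\xi$ lies in the space $H$ of Lemma \ref{lem bdry}. Let $\Psi$ be the map from that lemma, let $\rho$ be the representation of $P$ on $H$, and take $\varphi_i$ and $\psi_i$ from Proposition \ref{prop fact}.

Put $D=Q'\cap\B(L^2(P))=J\langle P,e_Q\rangle J$. For $S\in D$, the compression $c(S)$ of $\sigma(S)$ to $H$ commutes with $\rho(Q)$. Write the Choi matrix of $\Psi\psi_i$ as $t^*t$, where the entries $t_{jk}$ lie in the von Neumann algebra generated by the range of $\Psi$. They commute with $\rho(Q)$ and with $c(JPJ)$. Define
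\[
\Phi_i(x\otimes S)=\sum_{j,k,l}t_{jk}^*\,\rho(\varphi_i(x)_{kl})\,c(S)\,t_{jl}\qquad(x\in P,\ S\in D).
\]
The ucp maps $(\id\otimes\rho)\varphi_i$ and $1\otimes c$ have commuting ranges, and $\sum_{j,k}t_{jk}^*t_{jk}=1$. So $\Phi_i$ is ucp on $P\otimes_{\max}D$. Moreover,
\[
\Phi_i(x\otimes y^o)=(\Psi\psi_i\times\rho)(\varphi_i(x))\,c(y^o)\longrightarrow\rho(x)c(y^o).
\]
Let $f$ be a cluster point of the positive functionals $\langle\Phi_i(\cdot)\xi,\xi\rangle$. Then $f(x\otimes y^o)=\omega(xy^o)$. For $b\in B$ and $z=b\otimes1-1\otimes b^o$, it follows that $f(z^*z)=f(zz^*)=0$. By the Cauchy--Schwarz inequality,
\[
f(1\otimes b^oS)=f(b\otimes S)=f(1\otimes Sb^o)\qquad(S\in D).
\]
Therefore $X\mapsto f(1\otimes JX^*J)$ is a $B$-central positive functional on $\langle P,e_Q\rangle$ which equals $\tau(r\,\cdot)$ on $P$. So $B$ is amenable relative to $Q$.

Now let $P=Q\rtimes\Lambda$. As in \cite{PV14a}, we use the embedding $\Delta:P\to L(\Lambda)\vt P$ given by $\Delta(qv_g)=\lambda_g\otimes qv_g$. If $A\not\prec_PQ$ and $u_k$ are as above, then
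\[
\|E_{1\otimes P}((\lambda_g\otimes1)\Delta(u_k)(\lambda_h\otimes1))\|_2=\|E_Q(u_kv_{hg})\|_2\to0\qquad(g,h\in\Lambda).
\]
So $\Delta(A)\not\prec1\otimes P$, and by the first case $\Delta(B)$ is amenable relative to $1\otimes P$. The basic construction of $1\otimes P\subseteq L(\Lambda)\vt P$ is $\B(\ell^2(\Lambda))\vt P$. The formula $v_gqe_Qv_h^*\mapsto e_{g,h}\otimes v_gqv_h^*$ extends $\Delta$ to a normal embedding of $\langle P,e_Q\rangle$ into this algebra. Pulling back the $\Delta(B)$-central functional finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor prod}]
For a vNE-subgroup, the algebra $Q\cong p\mathcal Np$ of Section \ref{sec vne} is tracial. The von Neumann algebra of a nonamenable group has no amenable direct summand. By the first assertion of Lemma \ref{lem coupling}, it therefore suffices to prove the following by induction on $n$.

\smallskip
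\textit{Let $P=N_1\vt\cdots\vt N_n\vt Q$ be tracial with each $N_j$ biexact, and let $r\in P$ be a nonzero projection. Let $M\subseteq rPr$ be generated by commuting subalgebras $M_1,\dots,M_m$ without amenable direct summands. If $M\odot JQJ$ is min-continuous on $rL^2(P)$, then $m\leq n$.}
\smallskip

If $m\geq1$, then $M_m$ is not amenable relative to $Q$. Otherwise, composing an $M_m$-central functional with the ucp map $\B_M\to r\langle P,e_Q\rangle r$ from Lemma \ref{lem cp}(2) would give a hypertrace for $M_m$. This settles the case $n=0$.

Let $n\geq1$ and $m\geq2$, and let $Q_j$ be the tensor product with $N_j$ omitted. If two subalgebras form a commuting square and one of them is regular, then amenability relative to both implies amenability relative to their intersection \cite[Proposition 2.7]{PV14a}. So $M_m$ is not amenable relative to some $Q_j$. By Theorem \ref{thm solid}, $A=M_1\vee\cdots\vee M_{m-1}$ satisfies $A\prec_PQ_j$.

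Take $r'\in\M_k(Q_j)$, $\pi$, and $v$ as in the definition of $\prec$. Cutting down, we may assume that $E_{\M_k(Q_j)}(v^*v)$ has support $r'$. Then $\eta\mapsto v\eta$ is an injective bounded $A$-$Q$-bimodule map from $r'L^2(Q_j)^{\oplus k}$ to $rL^2(P)$. By polar decomposition, the first bimodule is contained in the second. Hence $\pi(A)\odot J\M_k(Q)J$ is min-continuous on $r'L^2(\M_k(Q_j))$. The induction hypothesis, applied to $\pi(M_1),\dots,\pi(M_{m-1})$ with $\M_k(Q)$ in place of $Q$, gives $m-1\leq n-1$.
\end{proof}

\end{document}
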